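\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Counting lines on a quintic via ordered roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katz and Nishinou which
identifies the 2875 lines in a union of five hyperplanes that lift to a
generic quintic 3-fold. We order the five points in which a line meets
a quintic surface. The number of lines then comes from Newton's
identities, and one transversality lemma shows that the count is exact,
that each of these lines lifts uniquely, and that no other line lifts.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a simpler proof of the main enumerative theorem of
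Nishinou's paper \cite[Section 3.1]{N}. When a generic quintic 3-fold
degenerates to five hyperplanes, each hyperplane carries four plane
quintic curves, one on each face of a tetrahedron. The theorem says that
exactly 575 lines meet these four curves and avoid the edges of the
tetrahedron, that each of them lifts uniquely, and that the lines
meeting an edge do not lift.

The statement goes back to Katz \cite{K2}; see also
\cite[Section 2.3]{MR}. The proof in \cite{N} starts from the
$2\cdot5^4$ lines meeting the four curves and removes the 675 which meet
an edge. This requires a finiteness argument and transversality for both
kinds of lines. Lifting is then studied through local models of the
singularities, log deformation theory, and the splitting type of a log
normal sheaf.

We work instead on the variety of lines together with an ordering of
their five intersection points with a quintic surface. This has two
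advantages:
\begin{itemize}
\item The faces of the tetrahedron become general members of four base
point free linear systems. So transversality follows from generic
smoothness, and the 675 unwanted lines never appear.
\item The number of solutions is given by an elementary symmetric
function of five divisor classes, whose power sums can be read off at
once.
\end{itemize}
The same transversality supplies the hypothesis of the ordinary implicit
function theorem, which constructs the lifts. We also show that the
remaining lines do not lift even after a base change. The number of
lines on a generic quintic is not used, and follows as a corollary.

\medskip
\noindent{\bf Sources of the ideas.}
Lines with labelled intersection points on a surface of degree $n$ were
used by Schubert \cite{S} to count tangents. Cayley's account \cite{C}
of this method already contains the number $2n^4-6n^3+3n^2$ of lines
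meeting four plane sections at distinct points, found by discarding
improper solutions. For degenerations with two components, lifting lines
directly from their equations is due to Katz \cite{K1}. It was
generalized by Wu \cite{W}, who checks the rank condition by an
irreducibility argument and an explicit example. For five hyperplanes,
the substitution $z_0=tu$ and equation \eqref{eq:first} below appear in
Brazelton \cite[Section 5.3]{B}, with the expectation that nondegenerate
solutions persist; the count and the generic nondegeneracy are not
proved there. Our description of Katz's papers follows \cite{MR,N,W}.
What we add is the calculation by power sums, and the deduction of all
parts of the theorem from Lemma \ref{lem:trans}.

\section{Lines on a degenerating quintic}
\subsection{Lines in the central fiber}
We work over $\mathbb C$. Let $f$ be a quintic form in $z_0,\dots,z_4$,
and let $X_t\subset\mathbb P^4$ be given by
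\begin{equation}\label{eq:pencil}
z_0z_1z_2z_3z_4+tf=0.
\end{equation}
The components of $X_0$ are the hyperplanes $P_i=\{z_i=0\}$. We call
their triple intersections the \emph{edges}, and put
\[
C_{ij}=\{z_i=z_j=f=0\},\qquad i\neq j.
\]

\begin{defn}
Let $\ell\subset P_i$ be a line which meets the four curves $C_{ij}$,
$j\neq i$. As in \cite{N}, we say that $\ell$ is of \emph{class} (1) if
it meets no edge, and of \emph{class} (2) otherwise.
\end{defn}

A \emph{lift} of a line $\ell\subset X_0$ is a family of lines in
$\mathbb P^4$ over $\mathbb C[[t]]$ which satisfies \eqref{eq:pencil}
and equals $\ell$ at $t=0$. A \emph{first order lift} is such a family
over $\mathbb C[t]/t^2$. A \emph{limit line} is a limit of lines
$\ell_n\subset X_{t_n}$, where $t_n\neq0$ and $t_n\to0$.

\begin{thm}\label{thm:main}
For generic $f$, the following hold.
\begin{enumerate}
\item[(a)] Each $P_i$ contains exactly $575$ lines of class {\rm(1)}.
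Together they are $2875$ distinct lines.
\item[(b)] Any other line in $X_0$, in particular any line of class
{\rm(2)}, has no first order lift and is not a limit line.
\item[(c)] Each line of class {\rm(1)} has a unique lift, and this lift
converges for small $t$.
\end{enumerate}
\end{thm}

\subsection{Proof of the theorem}
A line in the plane $P_i\cap P_j$ meets an edge, so a line of class (1)
lies in only one component. By symmetry it is therefore enough to treat
the lines in $P=P_0\cong\mathbb P^3$. Put
\[
Y=P\cap\{f=0\},\qquad H_j=P\cap P_j\quad(1\le j\le4),
\]
and let $G$ be the Grassmannian of lines in $P$. Containing a given line
imposes 6 linear conditions on $f$, while $\dim G=4$. So for $f$ in a
nonempty Zariski open set $U$, \emph{the surface $Y$ contains no line}.
We assume $f\in U$ from now on.

Every $\ell\in G$ then cuts $Y$ in a divisor $\ell\cdot Y$ of degree 5
on $\ell$. Consider the closed subset
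\[
W=\{(\ell,p_0,\dots,p_4)\in G\times Y^5\mid
 \ell\cdot Y=p_0+\dots+p_4\}
\]
with its reduced structure, and the projection $\pi\colon W\to G$. Let
$W^\circ$ be the open subset where the five points are distinct.

The surface $Y$ is reduced, because a multiple component would be a
plane or a quadric and would contain a line. Thus $W^\circ$ is an
unramified covering of degree $5!=120$ of a dense open subset of $G$.
In particular it is smooth. It is dense in $W$, since the roots of a
nonzero binary form depend continuously on the form. Hence $W$ has pure
dimension 4, and
\begin{equation}\label{eq:deg}
\pi_*[W]=120\,[G].
\end{equation}
We study the subset
\[
\Lambda=\{(\ell,p_0,\dots,p_4)\in W\mid
 z_1(p_1)=z_2(p_2)=z_3(p_3)=z_4(p_4)=0\}.
\]

\subsubsection{Transversality}
\begin{lem}\label{lem:trans}
For generic $f$, the following hold at every point of $\Lambda$.
\begin{enumerate}
\item[(i)] The points $p_0,\dots,p_4$ are distinct.
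\item[(ii)] The line $\ell$ lies in none of the planes $H_j$.
\item[(iii)] The four equations $z_j(p_j)=0$ have linearly independent
differentials on $W^\circ$.
\end{enumerate}
\end{lem}
\begin{proof}
The pairs consisting of $f\in U$ and a point of $\Lambda$ where one of
the conditions fails form a Zariski closed subset of
$U\times G\times P^5$. Its image in $U$ is closed, so it suffices to
find one $f$ for which the lemma holds. Any four general planes in $P$
are the coordinate planes of some coordinate system. We may therefore
fix $Y$ and prove the assertion for general planes $H_1,\dots,H_4$.

The incidence variety
\[
I=\{(\ell,p_0,\dots,p_4,H_1,\dots,H_4)\in W\times(P^\vee)^4\mid
 p_j\in H_j,\ 1\le j\le4\}
\]
is a $(\mathbb P^2)^4$-bundle over $W$. It has pure dimension 12 and is
smooth over $W^\circ$. The locus in $I$ where (i) fails has dimension at
most 11, because $W^\circ$ is dense. So does the locus where (ii) fails,
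because the planes containing $\ell$ form only a $\mathbb P^1$. Since
$\dim(P^\vee)^4=12$, a general fiber of $I\to(P^\vee)^4$ misses both
loci. By generic smoothness \cite[III, Corollary 10.7]{H}, it is also
smooth of dimension zero at each of its points, which is (iii).
\end{proof}

For the rest of the proof we take $f$ as in the lemma.

\begin{cor}\label{cor:bij}
The map $\pi$ is a bijection from $\Lambda$ to the set of lines of class
{\rm(1)} in $P$.
\end{cor}
\begin{proof}
At a point of $\Lambda$, condition (ii) says that $\ell\cap H_j$ is the
single point $p_j\in C_{0j}$. These points are distinct by (i), so
$\ell$ meets no edge. Conversely, a line of class (1) meets
$H_1,\dots,H_4$ in four distinct points $p_1,\dots,p_4$ of $Y$, and
$\ell\cdot Y$ determines the fifth point $p_0$.
\end{proof}

\subsubsection{Calculation of the number of lines}
Let $E$ be the rank 2 bundle on $G$ whose fiber at $\ell$ is the space
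of linear forms on $\ell$. The classes $\sigma_1=c_1(E)$ and
$\sigma_2=c_1(E)^2-c_2(E)$ are those of the lines meeting a given line
and of the lines through a given point. We use the standard numbers
\cite[Section 14.7]{F}
\begin{equation}\label{eq:schubert}
\int_G\sigma_1^4=2,\qquad
\int_G\sigma_1^2\sigma_2=\int_G\sigma_2^2=1.
\end{equation}

\begin{prop}\label{prop:count}
The set $\Lambda$ has exactly $575$ points.
\end{prop}
\begin{proof}
We calculate in $H^*(W,\mathbb Q)$ and omit $\pi^*$ from the notation.
Put
\[
h_j=c_1(p_j^*\mathcal O(1)),\qquad s_k=h_0^k+\dots+h_4^k.
\]
By Lemma \ref{lem:trans}, $\Lambda$ is a transverse intersection of four
Cartier divisors and lies in the smooth locus of $W$. So it is finite,
and $\#\Lambda=\int_Wh_1h_2h_3h_4$.

Let $L_j$ be the bundle of linear forms on $\ell$ which vanish at $p_j$:
\[
0\to L_j\to E\to p_j^*\mathcal O(1)\to0.
\]
This gives $c_1(L_j)=\sigma_1-h_j$ and $h_j^2=\sigma_1h_j-c_2(E)$.
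On each line, $f$ is a nonzero product of five linear forms vanishing at
$p_0,\dots,p_4$. Thus $f$ trivializes the line subbundle
$L_0\otimes\dots\otimes L_4$ of $\operatorname{Sym}^5E$, and
$\sum_j(\sigma_1-h_j)=0$. Finally $h_j^3=0$, because $p_j$ maps $W$ to
the surface $Y$. We obtain
\[
s_1=5\sigma_1,\qquad s_2=\sigma_1s_1-5c_2(E)=5\sigma_2,\qquad s_3=s_4=0.
\]

Let $e_4$ be the fourth elementary symmetric function of
$h_0,\dots,h_4$. Permutations of the five points are automorphisms of
$W$, so each of the five terms of $e_4$ has integral $\#\Lambda$.
Newton's identities give
\[
24e_4=s_1^4-6s_1^2s_2+3s_2^2+8s_1s_3-6s_4.
\]
Integrate over $W$ and divide by 120. By \eqref{eq:deg} and
\eqref{eq:schubert}, the result is
\[
\#\Lambda=2\cdot5^4-6\cdot5^3+3\cdot5^2=575.\qedhere
\]
\end{proof}

With Corollary \ref{cor:bij}, this proves Theorem \ref{thm:main}(a).

\subsubsection{Lines which do not lift}
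The next lemma is Theorem \ref{thm:main}(b).

\begin{lem}\label{lem:nec}
If a line $\ell\subset P$ has a first order lift or is a limit line,
then it is of class {\rm(1)}.
\end{lem}
\begin{proof}
By Corollary \ref{cor:bij}, we only have to write
$\ell\cdot Y=p_0+\dots+p_4$ with $p_j\in H_j$ for $1\le j\le4$.

In a parametrization of a first order lift we have $z_0=tu$, where $u$
is a linear form on $\ell$. The coefficient of $t$ in \eqref{eq:pencil}
gives
\begin{equation}\label{eq:first}
uz_1z_2z_3z_4=-f\quad\text{on }\ell.
\end{equation}
Since $f|_\ell\neq0$, the five linear factors are nonzero. Their zeros
are the required points.

Now let $\ell$ be the limit of $\ell_n\subset X_{t_n}$. On $\ell_n$ we
have $z_0\cdots z_4=-t_nf$, and this form is nonzero for large $n$. So
the divisor of $f$ on $\ell_n$ is $p_{0,n}+\dots+p_{4,n}$ with
$p_{j,n}\in P_j$. Along a subsequence these five points converge, and
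their limits are the required points.
\end{proof}

\subsubsection{Construction of the lifts}
\begin{lem}\label{lem:lift}
A line $\ell\subset P$ of class {\rm(1)} has a unique lift, and this
lift converges.
\end{lem}
\begin{proof}
Let $w=(\ell,p_0,\dots,p_4)$ be the corresponding point of $\Lambda$.
Since $\ell$ misses $H_1\cap H_2$, the forms $z_1,z_2$ are homogeneous
coordinates on it. Let $V$ be the space of linear forms in $z_1,z_2$.
The equations
\[
z_0=v,\qquad z_3=a,\qquad z_4=b,\qquad (v,a,b)\in V^3,
\]
give a chart on the space of lines in $\mathbb P^4$, in which $\ell$ is
a point $(0,a_0,b_0)$. For a lift, $v$ is divisible by $t$. Put $v=tu$
and divide \eqref{eq:pencil} by $t$. The lifts are then the power series
solutions $(u,a,b)$, with $(a,b)=(a_0,b_0)$ at $t=0$, of
\[
\Phi_t(u,a,b):=uz_1z_2ab+f(tu,z_1,z_2,a,b)=0.
\]
Here $\Phi_t\colon V^3\to\operatorname{Sym}^5V$ is a map between spaces
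of dimension 6. Since $w\in\Lambda$, there is exactly one $u_0$ with
$\Phi_0(u_0,a_0,b_0)=0$. It is a nonzero form vanishing at $p_0$. By the
implicit function theorem, in its formal and holomorphic versions, it
suffices to show that $d\Phi_0$ is injective at $(u_0,a_0,b_0)$.

Since $\pi$ is unramified on $W^\circ$, we can use $(a,b)$ as
coordinates on $W$ near $w$. Represent each $p_j$ by a nonzero vector
depending holomorphically on $(a,b)$. Evaluate the binary form
$\Phi_0(u,a,b)$ at this moving point. As $f(p_j)=0$ identically, we get
\[
\Phi_0(u,a,b)(p_j)=\epsilon_j\cdot z_j(p_j),\qquad
\epsilon_j=u(p_j)\prod_{\substack{1\le k\le4\\k\neq j}}z_k(p_j),
\]
for $1\le j\le4$. At $(u_0,a_0,b_0)$ we have $\epsilon_j\neq0$, because
the five points are distinct. Also $z_j(p_j)=0$ there, and $\Phi_0$ is
the zero form. So differentiating at this point gives
\[
(d\Phi_0)(p_j)=\epsilon_j\,d\bigl(z_j(p_j)\bigr).
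\]
Suppose $(\dot u,\dot a,\dot b)$ lies in the kernel of $d\Phi_0$. Then
all four differentials $d(z_j(p_j))$ vanish on $(\dot a,\dot b)$, so
$\dot a=\dot b=0$ by Lemma \ref{lem:trans}(iii). What remains is
$\dot uz_1z_2a_0b_0=0$, which forces $\dot u=0$.
\end{proof}

This gives part (c) and completes the proof of Theorem \ref{thm:main}.

\subsection{Lines on the general fiber}
\begin{cor}
For generic $f$ and small $t\neq0$, the lines on $X_t$ are exactly the
$2875$ lifts. A generic quintic $3$-fold contains exactly $2875$ lines.
\end{cor}
\begin{proof}
The lifts are distinct for small $t$, since they are distinct at $t=0$.
Suppose there are further lines $\ell_n\subset X_{t_n}$ with
$0\neq t_n\to0$. By Lemma \ref{lem:nec}, a subsequence converges to a
line of class (1), which we may assume lies in $P$. In the chart above,
$\ell_n=(v_n,a_n,b_n)\to(0,a_0,b_0)$, and
\[
(v_n/t_n)\,z_1z_2a_nb_n=-f(v_n,z_1,z_2,a_n,b_n).
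\]
As $a_0b_0\neq0$, it follows that $v_n/t_n\to u_0$. The uniqueness in
the implicit function theorem now shows that $\ell_n$ is the lift for
large $n$, a contradiction.

For small $t\neq0$, the differential $d\Phi_t$ is invertible at each
lift, and $v=tu$ is an invertible change of variables. So every line on
$X_t$ is a nondegenerate solution of its six equations. By the implicit
function theorem and the compactness of the Grassmannian, all quintics
near $X_t$ contain exactly 2875 lines. The quintics with this property
form a constructible set, which must therefore contain a nonempty
Zariski open set.
\end{proof}

\begin{rem}
The same calculation applies to a cubic surface degenerating to three
planes. Then $Y$ is a plane cubic, $G$ is the dual plane, $\pi$ has
degree 6, and $s_1=3\sigma_1$, $s_2=0$. Integrating $2e_2=s_1^2-s_2$
gives $6\cdot\#\Lambda=6\cdot9$. We recover the distribution $27=9+9+9$
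described in \cite{N}.
\end{rem}

\end{document}
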